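# A short proof of the oracle inequality for penalized Laguerre deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte, Cuenod, Pensky and Rozenholc gave a non-asymptotic oracle inequality for a penalized Laguerre estimator in Laplace deconvolution. We prove it in about half a page, with smaller constants and a smaller remainder. The only probabilistic input is a one-dimensional Gaussian integral. Separately, we show that their asymptotic claim, that the risk is within a constant factor of the oracle risk, is false.

## 1. The theorem

### Setting

One observes
$$y_i=\int_0^{t_i}g(t_i-t)f(t)\,dt+\sigma\epsilon_i,\qquad 0\le t_1\le\dots\le t_n\le T,$$
with independent standard Gaussian errors $\epsilon_i$. Let $\phi_j(t)=\sqrt{2a}\,e^{-at}L_j(2at)$, $j\ge0$, be the orthonormal Laguerre basis of $L^2(0,\infty)$. Write $f=\sum\theta_j\phi_j$ and $g=\sum g_j\phi_j$.

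Fix $M<n$. Put $\Phi=(\phi_j(t_i))_{i\le n,\,j<M}$ and $z=(\Phi^\top\Phi)^{-1}\Phi^\top y$. As in [1, (2.9)], we work in the coefficient model
$$z=G(\theta_0,\dots,\theta_{M-1})^\top+\varepsilon\eta,\qquad \eta\sim N(0,\Omega),\qquad \Omega=\frac nT(\Phi^\top\Phi)^{-1},\qquad \varepsilon^2=\frac{\sigma^2T}{n}.$$
Here $G$ is the lower triangular Toeplitz matrix with first column $(g_0,\,g_1-g_0,\,g_2-g_1,\dots)^\top/\sqrt{2a}$, and $g_0\ne0$.

Put $X=G^{-1}z$, so that $X_j=\theta_j+\xi_j$ with $\xi$ Gaussian. The first $k$ coordinates of $\xi$ have covariance $\varepsilon^2Q_k$, where $Q_k=G_k^{-1}\Omega_kG_k^{-\top}$ and $G_k,\Omega_k$ are the leading $k\times k$ blocks. For $1\le k\le M$ define
$$f_k=\sum_{j<k}\theta_j\phi_j,\qquad \hat f_k=\sum_{j<k}X_j\phi_j,\qquad v_k^2=\operatorname{Tr}Q_k,\qquad \rho_k^2=\lambda_{\max}(Q_k).$$
Assume that, for some $\alpha,C_\rho>0$,
$$\rho_k^2\le C_\rho k^\alpha\qquad(1\le k\le M).\tag{1}$$
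Given $B>0$, let $\hat m\in\{1,\dots,M\}$ minimize $\operatorname{pen}(k)-\sum_{j<k}X_j^2$, where
$$\operatorname{pen}(k)=4\varepsilon^2\Big[(1+B)v_k^2+(1+B^{-1})(2\alpha+2)\rho_k^2\log k\Big].\tag{2}$$
Then $\hat f_{\hat m}$ is the estimator of [1].

**Theorem 1.** *Under (1), for every $B>0$ and every $m\in\{1,\dots,M\}$,*
$$\mathbb E\|\hat f_{\hat m}-f\|^2\le\frac52\|f_m-f\|^2+3\operatorname{pen}(m)+3C_\rho(1+B^{-1})\frac{\varepsilon^2}{m^{1+\alpha}}.$$

### Previous results

The main theorem of [1], Theorem 1 there, has the same hypotheses and the larger right-hand side
$$3\|f_m-f\|^2+4\operatorname{pen}(m)+16C_\rho(1+B^{-1})\frac{\varepsilon^2}{m}.\tag{3}$$
It is printed with $C_\rho^2$ in place of $C_\rho$, although the computation in [1] ends with $C_\rho$. Our theorem implies the printed version too whenever $C_\rho\ge3/16$. For very small $C_\rho$ the printed version can fail (Section 4.1), so the square is a misprint.

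The proof in [1] follows the Birgé–Massart scheme [3]. It expands the contrast and bounds the cross term by a supremum over the unit ball of a random model. It then absorbs part of the loss into the left-hand side. A separate lemma controls the supremum by importing a deviation inequality for Gaussian quadratic forms and integrating its tail.

The journal version [2] changes the penalty, accounts for discretization bias and allows sub-Gaussian errors. Its three constants are $9$, $6$ and $72$. The general theorem for dependent Gaussian errors in [4] does not give (3), because its penalty and remainder involve the top eigenvalue of the whole covariance matrix, here $\varepsilon^2\rho_M^2$.

### What is new

Section 2 is a complete, self-contained proof of Theorem 1. It needs no supremum, absorption step, deviation inequality or tail integration.

The idea is to cut at the last index whose variance is covered by the bound we want. Below this deterministic index, the noise is controlled by monotonicity. Above it, the variance part of the penalty pays for the bias, so a selected model must carry so much noise that one exponential moment suffices.

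The ingredients have precedents. Treating under-selection and over-selection separately is classical. Deterministic cut-off indices appear in [6, 7], together with concentration bounds. The Gaussian integral is the usual starting point for chi-square bounds [5]. Our contribution is the combination and the choice of cut-off, which give the result for all $\alpha$ and $B$ at once.

Sections 3 and 4 contain complements and are not needed for the proof.

## 2. The proof

The Laguerre structure plays no role, so we state the argument for a general sequence. Let $\theta\in\ell^2$ and $X_j=\theta_j+\xi_j$ for $0\le j<M$, where $\xi$ is a Gaussian vector, not necessarily centred. Put
$$b_k=\sum_{j\ge k}\theta_j^2,\qquad S_k=\sum_{j<k}\xi_j^2,\qquad w_k=\mathbb ES_k.$$
Let $r_k>0$ bound the eigenvalues of the covariance matrix of $(\xi_0,\dots,\xi_{k-1})$. Given $B>0$ and weights $x_k\ge0$, set
$$h_k=2(1+B^{-1})r_k,\qquad \tau_k=(1+B)w_k+h_kx_k.$$

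**Proposition 2.** *Let $p_k\ge2w_k+2\tau_k$ be deterministic, and let $\hat m$ minimize $p_k-\sum_{j<k}X_j^2$ over $1\le k\le M$. Then, for every $1\le m\le M$,*
$$\mathbb E(b_{\hat m}+S_{\hat m})\le\frac52b_m+3p_m+\frac4e\sum_{m<k\le M}h_ke^{-x_k}.$$

**Proof.** Fix $m$, and note that $4w_m\le p_m$.

*The bias.* If $\hat m\ge m$, then $b_{\hat m}\le b_m$. If $\hat m<m$, comparing the criterion at $\hat m$ and at $m$ gives $\sum_{\hat m\le j<m}X_j^2\le p_m$. Since $\theta_j^2\le2X_j^2+2\xi_j^2$, in both cases $b_{\hat m}\le b_m+2p_m+2S_m$. Hence
$$\mathbb Eb_{\hat m}\le b_m+\tfrac52p_m.\tag{4}$$

*The noise.* If $\hat m=k>m$, the same comparison and $X_j^2\le3\theta_j^2+\frac32\xi_j^2$ give
$$p_k\le p_m+\sum_{m\le j<k}X_j^2\le p_m+3b_m+\tfrac32S_k.\tag{5}$$
Let $\ell\le M$ be the largest index with $2w_\ell\le p_m+3b_m$. It is deterministic, and $\ell\ge m$.

If $\hat m\le\ell$, then $S_{\hat m}\le S_\ell$. If $\hat m=k>\ell$, then (5) gives $2w_k+2\tau_k\le2w_k+\frac32S_k$, that is, $S_k\le4(S_k-\tau_k)$. Since $u\le e^{u-1}$ for all real $u$, in both cases
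$$S_{\hat m}\le S_\ell+\frac4e\sum_{m<k\le M}h_k\,e^{(S_k-\tau_k)/h_k}.\tag{6}$$

*The Gaussian integral.* After a rotation, $S_k$ is a sum of squares of independent variables $Y\sim N(\mu,\lambda)$, each with $\lambda\le r_k$. For such a variable put $u=2\lambda/h_k$, so that $0\le u\le B/(1+B)$. Using $-\log(1-u)\le u/(1-u)$, we get
$$\mathbb Ee^{Y^2/h_k}=\frac1{\sqrt{1-u}}\exp\frac{\mu^2}{(1-u)h_k}\le\exp\frac{\lambda+\mu^2}{(1-u)h_k}\le\exp\frac{(1+B)\,\mathbb EY^2}{h_k}.$$
Multiplying these bounds gives $\mathbb Ee^{(S_k-\tau_k)/h_k}\le e^{-x_k}$.

Now take expectations in (6), use $w_\ell\le\frac12p_m+\frac32b_m$, and add (4). ∎

**Proof of Theorem 1.** By orthonormality, $\|f_k-f\|^2=b_k$ and $\|\hat f_k-f\|^2=b_k+S_k$. Also $w_k=\varepsilon^2v_k^2$. Take $r_k=\varepsilon^2\rho_k^2$ and $x_k=(2\alpha+2)\log k$. Then
$$\operatorname{pen}(k)=4(1+B)w_k+2h_kx_k\ge2w_k+2\tau_k,$$
so Proposition 2 applies. By (1), its remainder is at most
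$$\frac8e(1+B^{-1})C_\rho\varepsilon^2\sum_{k>m}k^{-\alpha-2}\le3C_\rho(1+B^{-1})\frac{\varepsilon^2}{m^{1+\alpha}}.\qquad∎$$

## 3. Complements

### A gap in the original proof is avoided

For a standard Gaussian vector $\zeta$, the deviation inequality displayed in the proof of Lemma 4 of [1] reads
$$\mathbb P\big(\|A\zeta\|^2\ge v^2+2v\rho\sqrt x+\rho^2x\big)\le e^{-x},$$
where $v$ and $\rho$ are the Frobenius and spectral norms of $A$. It fails for the $1\times1$ matrix $A=1$. There the left side is $\mathbb P(|\zeta|\ge1+\sqrt x)=e^{-x/2+o(x)}$ as $x\to\infty$.

The valid inequality has $2\rho^2x$ as its last term [5, Lemma 1]. With this correction, the computation in [1] bounds the $k$th remainder term by a multiple of $k^{-1-(\alpha+1)/(2B+1)}$. That yields the order $1/m$ in (3) only when $\alpha\ge2B$. Section 2 has no such restriction.

### The penalty of the journal version

If discretization bias is retained, $\xi$ has a nonzero mean, which Proposition 2 allows. Suppose that the errors are Gaussian and that $w_k\le\frac43\varepsilon^2v_k^2$ for all $k$. This bound is the conclusion of [2, Proposition 1].

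The penalty of [2] is
$$p_k=8\varepsilon^2\big[v_k^2+2\rho_k^2\log(k\rho_k/\rho_1)\big].$$
Take $B=1$, $r_k=\varepsilon^2\rho_k^2$ and $x_k=2\log(k\rho_k/\rho_1)\ge0$. Then $2w_k+2\tau_k=6w_k+2h_kx_k\le p_k$ and $h_ke^{-x_k}=4\varepsilon^2\rho_1^2/k^2$. So the estimator selected with this penalty satisfies
$$\mathbb E\|\hat f_{\hat m}-f\|^2\le\frac52\|f_m-f\|^2+3p_m+\frac{6\varepsilon^2\rho_1^2}{m}.$$
This is the Gaussian case of [2, Theorem 1], with constants $(\frac52,3,6)$ in place of $(9,6,72)$.

### Comparison with the oracle risk

Return to the setting of Section 1. Let the oracle risk $R_*=\min_k(b_k+\varepsilon^2v_k^2)$ be attained at $m$. Theorem 1 gives
$$\frac{\mathbb E\|\hat f_{\hat m}-f\|^2}{R_*}\le12(1+B)+(1+B^{-1})\,\frac{24(\alpha+1)\rho_m^2\log m+3C_\rho/m}{v_m^2}.\tag{7}$$
We have $\rho_m\le v_m$, $v_1\le v_m$ and $m<n$. So, for fixed $\alpha$, $B$ and $C_\rho$, the ratio is $O(\log n)$ as long as $v_1$ stays bounded away from zero.

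## 4. Two printed statements that are false

### 4.1. The factor $C_\rho^2$

Take $f=0$, $M=2$, $\alpha=B=1$, and a fixed design for which $\Phi$ has full rank. For $c,\delta>0$, choose $g\in\operatorname{span}(\phi_0,\phi_1)$ and $\sigma$ so that
$$G^{-1}=c\begin{pmatrix}\delta&0\\1&\delta\end{pmatrix},\qquad\varepsilon=1/c.$$
Then $X=(\delta\eta_0,\ \eta_0+\delta\eta_1)$. Neither the penalty nor the risk depends on $c$.

As $\delta\to0$, we have $\operatorname{pen}(1)\to0$, while $\operatorname{pen}(2)$ has a finite limit $p$. The risk is at least
$$\mathbb E\big[X_1^2\,\mathbf 1\{X_1^2>\operatorname{pen}(2)\}\big]\longrightarrow\mathbb E\big[\eta_0^2\,\mathbf 1\{\eta_0^2>p\}\big]>0.$$
Fix $\delta$ so small that the risk exceeds $4\operatorname{pen}(1)$.

The choice $C_\rho=\rho_2^2$ satisfies (1) and is proportional to $c^2$. Thus $C_\rho^2\varepsilon^2\to0$ as $c\to0$. For small $c$, the bound (3) with $C_\rho^2$ in place of $C_\rho$ therefore fails at $m=1$.

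### 4.2. The constant-factor claim

Theorem 2 of [1] asserts that the ratio in (7) is at most $16(1+B)(1+o(1))$ when $n\to\infty$ and $T/n\to0$. It assumes (1) and the following conditions.

- **(A1)** For some $r\ge1$, the first nonzero derivative of $g$ at $0$ has order $r-1$.
- **(A2)** The function $g$ and its $r$th derivative are integrable.
- **(A3)** The Laplace transform of $g$ has no finite zero with nonnegative real part.
- **(A4)** For large $n$, the eigenvalues of the matrices $\Omega_k$ are uniformly bounded away from $0$ and $\infty$.

The claim rests on the estimate $v_k^2\asymp k^{2r+1}$. In the proof of Lemma 5 of [1], however, the $j$th diagonal of a $k\times k$ Toeplitz matrix is counted $(k-j)^2$ times instead of $k-j$ times. The correct order $k^{2r}$ appears in [2, 8], and [2] claims only a ratio $O(\log n)$.

We show that the original claim is false, and that no power of $\log n$ below the first can replace the constant.

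**Proposition 3.** *Take*
$$a=\tfrac12,\quad g(t)=e^{-t/2},\quad\sigma=1,\quad T=\sqrt n,\quad t_i=iT/n,\quad M=\lfloor\sqrt n/12\rfloor.$$
*Then (A1)–(A4) hold, and (1) holds with $\alpha=C_\rho=2$. Fix $B,s>0$ and let $\theta_j=(j+1)^{-(s+1)/2}$. There is $c>0$ such that, for all large $n$ and every data vector,*
$$\|\hat f_{\hat m}-f\|^2\ge c\,(\log n)^{s/(s+2)}R_*.$$

**Proof.** Conditions (A1)–(A3) hold with $r=1$, since the Laplace transform of $g$ is $\omega\mapsto1/(\omega+\frac12)$.

*The design.* Let $u\in\operatorname{span}(\phi_0,\dots,\phi_{M-1})$ have norm $1$. We use the classical Laguerre identities
$$\phi_j'=-\tfrac12\phi_j-\sum_{i<j}\phi_i,\qquad t\phi_j=(2j+1)\phi_j-(j+1)\phi_{j+1}-j\phi_{j-1}.$$
The $M\times M$ matrix given by the first has entries bounded by $1$, so $\|u'\|\le M$. The one given by the second is symmetric with absolute row sums at most $4M$, so $\int_0^\infty tu^2\,dt\le4M$. Therefore
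$$\Big|\frac Tn\sum_{i=1}^nu(t_i)^2-1\Big|\le\frac Tn\int_0^T|2uu'|+\int_T^\infty u^2\le\frac{2MT}n+\frac{4M}T\le\frac12.$$
So the eigenvalues of $\Omega$, and hence of every $\Omega_k$, lie in $[\frac23,2]$. This proves (A4).

*The penalty.* Since $g=\phi_0$, the matrix $G_k^{-1}$ has ones on and below the diagonal. Its squared Frobenius norm is $k(k+1)/2$. Applying it to $(1,\dots,1)^\top$ shows that its squared spectral norm is at least $k^2/3$. Thus
$$\tfrac29k^2\le\rho_k^2\le v_k^2\le2k^2.$$
This proves (1), and shows that $\operatorname{pen}(k)\asymp\varepsilon^2k^2\log(ek)$. Here and below, implied constants depend only on $B$ and $s$.

*The oracle risk.* We have $b_k\asymp k^{-s}$ and $\varepsilon^2=n^{-1/2}$. For large $n$, the index $k=\lceil\varepsilon^{-2/(s+2)}\rceil$ is at most $M$. It gives $R_*\lesssim\varepsilon^{2s/(s+2)}$.

*The loss.* Put $m=\lceil(\varepsilon^2\log n)^{-1/(s+2)}\rceil$. For large $n$ we have $m\le M$ and $\operatorname{pen}(m)\asymp m^{-s}\asymp b_m$. Also $\operatorname{pen}(k)\gtrsim(k/m)^2\operatorname{pen}(m)$ for $k\ge m$. Hence there is an integer $K\ge2$, independent of $n$, such that
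$$\operatorname{pen}(k)\ge\operatorname{pen}(m)+6b_m\qquad(Km\le k\le M).$$
If $\hat m\ge Km$, the deterministic inequality (5) gives $S_{\hat m}\ge2b_m$. If $\hat m<Km$, then $b_{\hat m}\ge b_{Km}\asymp b_m$. In both cases
$$\|\hat f_{\hat m}-f\|^2\gtrsim b_m\asymp(\varepsilon^2\log n)^{s/(s+2)}\gtrsim(\log n)^{s/(s+2)}R_*.\qquad∎$$

For a fixed kernel and a fixed $a$, condition (A4) bounds $v_1$ away from zero. So (7) gives the ratio $O(\log n)$ under the hypotheses of [1, Theorem 2]. Since $s$ is arbitrary in Proposition 3, the exponent $1$ of the logarithm is the best possible for this estimator.
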